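\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\conbod}{\mathcal{K}^n}
\newcommand{\C}{\mathcal{C}}
\newcommand{\vol}{\text{\rm Vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Sharp Zhang inequalities for measure dependent projection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Langharst, Roysdon and Zvavitch proved Zhang's projection inequality for log-concave measures with the constant $1/n!$. We show that the optimal constant is $n^{-n}\binom{2n}{n}$, the same as for volume. It is valid for every convex body and every convex measure in the sense of Borell, and equality holds only for simplices on which the density is constant. This follows from a sharp inequality for two measures, which contains their inequality for radially non-decreasing measures. We then leave the class of convex measures. For densities $\psi^{-a}$, with $\psi$ convex, we find the optimal constant for every $a>0$ when $n=1$ or $n\ge100$. In the other dimensions we find it outside an interval of exponents, and up to a factor $e^3$ inside. We also obtain a sharp reverse isoperimetric inequality.
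\end{abstract}

\section{Introduction}

Let $\conbod$ be the set of convex bodies in $\R^n$, and let $\vol_n$ denote volume. For $K\in\conbod$, we write $h_K$ for the support function and $n_K(y)$ for the outer unit normal, which exists at almost every $y\in\partial K$. Integrals over boundaries are taken with respect to Hausdorff measure. We set $t_\pm=\max\{\pm t,0\}$ and $L^\circ=\{x:h_L(x)\le1\}$. The \textbf{projection body} $\Pi K$ has support function $\frac12\int_{\partial K}|\langle x,n_K(y)\rangle|dy$, and its polar is denoted by $\Pi^\circ K$. \textbf{Zhang's inequality} \cite{Zh} states that
\begin{equation}\label{e:zhang}
\vol_n(K)^{n-1}\vol_n(\Pi^\circ K)\ge\zeta_n:=\frac1{n^n}\binom{2n}{n},
\end{equation}
with equality if, and only if, $K$ is a simplex.

Langharst, Roysdon and Zvavitch \cite{LRZ} extended \eqref{e:zhang} to a measure $\mu$ with density $\phi$. They considered the body $\Pi_\mu K$ and the vector $\eta_{\mu,K}$ given by
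\[
h_{\Pi_\mu K}(x)=\frac12\int_{\partial K}|\langle x,n_K(y)\rangle|\phi(y)dy,\qquad \eta_{\mu,K}=\frac12\int_{\partial K}n_K(y)\phi(y)dy,
\]
and they bounded from below the quantity
\[
Z(\mu,K)=\frac{\mu(K)^n\,\vol_n\left((\Pi_\mu K-\eta_{\mu,K})^\circ\right)}{\vol_n(K)}.
\]
For the Lebesgue measure $\lambda$, this is the left-hand side of \eqref{e:zhang}. Their bound \cite[Theorem 8.5, Corollary 9.8]{LRZ} for an $s$-concave measure, $0\le s\le 1/n$, is
\begin{equation}\label{e:old}
Z(\mu,K)\ge\frac1{n!}\prod_{j=1}^n(1+js).
\end{equation}
The right-hand side equals $\zeta_n$ only at $s=1/n$. In the log-concave case $s=0$, it is smaller by a factor of order $(4/e)^n$. They also proved \cite[Theorem 3.5]{LRZ} that, if $\nu$ has a radially non-decreasing density, continuous away from the origin, then
\begin{equation}\label{e:oldnu}
\binom{2n}{n}\frac1{\vol_n(K)}\int_K\nu(y-K)dy\le\nu\left(n\vol_n(K)\Pi^\circ K\right).
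\end{equation}

The proof of \eqref{e:old} follows Gardner and Zhang \cite{GZ} and uses the concavity of the covariogram $x\mapsto\mu(K\cap(K+x))$. Langharst and Putterman \cite{LP} developed this method into a weighted Berwald inequality, whose $n$th moment is available for $s>-1/n$. Langharst, Putterman, Roysdon and Ye \cite{LPRY} extended it to higher order. In these works the constants depend on the concavity of $\mu$. The constant $\zeta_n$ is recovered in \cite{LRZ} for symmetric $K$ and even measures that are $1/n$-concave on symmetric bodies. This covers the Gaussian measure \cite{EM}. By \cite{LMNZ} and the recent preprint \cite{OAI} on the logarithmic Brunn--Minkowski conjecture, it covers all even log-concave measures. Without symmetry, $1/n$-concavity fails even for the Gaussian measure \cite{NT}.

Our first main result, Theorem~\ref{t:main}, is that nevertheless nothing is lost. Recall that a measure is \emph{convex} if it is $s$-concave for some $s\ge-\infty$. For every convex measure $\mu$ with a density and every $K\in\conbod$ with $\mu(K)>0$, we prove
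\begin{equation}\label{e:main}
Z(\mu,K)\ge\frac1{n^n}\binom{2n}{n},
\end{equation}
with equality if, and only if, $K$ is a simplex and $\phi$ is constant on $K$. No symmetry or centering is assumed, and the constant is optimal for each individual $\mu$. We deduce \eqref{e:main} from Theorem~\ref{t:two}, a sharp inequality for two measures whose case $\mu=\lambda$ is \eqref{e:oldnu}.

The idea, carried out in Section~\ref{s:cone}, is to translate the cone over $K$ rather than $K$ itself. The density is then encoded in an \emph{unweighted} convex body in $\R^{n+1}$, the sublevel set of a perspective function. Such bodies are a known device; see, e.g., \cite{FGSZ}. A related use of cones appears in \cite{ABG}, where \eqref{e:zhang} is recovered from a functional inequality applied to $e^{-\|x\|_K}$.

In Section~\ref{s:beyond}, we ask how much concavity \eqref{e:main} really needs. Let $c_n(a)$ be the infimum of $Z(\mu,K)$ over all $K$ and all densities $\psi^{-a}$ with $\psi$ convex. Convex measures correspond to $a=n$, and the class grows as $a$ decreases. Our second main result, Theorem~\ref{t:range}, gives for $n=1$ and for all $n\ge100$ the complete answer
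\begin{equation}\label{e:range}
c_n(a)=\begin{cases}(n-a)^{-n},&a\le a_n,\\ \zeta_n,&a\ge a_n,\end{cases}
\qquad\text{where }a_n=n\left(1-\binom{2n}{n}^{-1/n}\right)\sim\frac{3n}4.
\end{equation}
For $2\le n<100$, we prove \eqref{e:range} when $a\le(1-\frac1n)a_n$ or $a\ge n$. For the remaining exponents in these dimensions, we prove it only up to a factor $e^3$, and the exact value is left open.

Finally, Section~\ref{s:iso} treats bodies with $\eta_{\mu,K}=0$, for which a quasi-concave density suffices. There we give the sharp form of the reverse isoperimetric inequality of \cite{LRZ}, and we transfer to measures the recent symmetric Zhang inequality of Li and Huang \cite{LH}.

\section{Preliminaries}\label{s:pre}

\begin{definition}
Let $K\in\conbod$ and let $\mu$ have density $\phi$, with $\mu(K)>0$. For $a>0$, we write $\mu\in\C_a(K)$ if $\phi=\psi^{-a}$ on $K$, where $\psi:K\to(0,\infty]$ is convex and lower semicontinuous. We write $\mu\in\C_0(K)$ if $\phi|_K$ is finite and upper semicontinuous, with convex superlevel sets.
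\end{definition}

By compactness, $\min_K\psi>0$. We have $\C_a(K)\subset\C_b(K)$ for $0\le b<a$, since $\psi^{a/b}$ is convex for $b>0$. By Borell's classification \cite{Bor}, a locally finite convex measure with a density and with $\mu(K)>0$ belongs to $\C_n(K)$, once we take the upper semicontinuous version of its density. Log-concave measures belong to every $\C_a(K)$.

For $\mu\in\C_a(K)$, $a>0$, we use throughout the notation
\[
A=\int_K\psi^{-a-1}dy,\qquad N(x)=\int_{\partial K}\langle x,n_K(y)\rangle_-\,\phi(y)dy,\qquad P=\{N\le1\};
\]
$N$ and $P$ have the same meaning for $a=0$. Since $N$ is the support function of $\Pi_\mu K-\eta_{\mu,K}$, we have $P=(\Pi_\mu K-\eta_{\mu,K})^\circ$. This set may have infinite volume. By homogeneity, $\int_{\R^n}e^{-N}dx=n!\vol_n(P)$. The quantity $Z(\mu,K)$ does not change if $\phi$ is multiplied by a constant, or if $K$ and $\phi$ are translated or dilated together.

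We need the Brunn--Minkowski inequality and \emph{Minkowski's first inequality} \cite[Chapter 7]{Sch}. The latter says that, for a convex body $L\subset\R^d$ and a non-empty compact convex set $L'$,
\begin{equation}\label{e:mink}
\int_{\partial L}h_{L'}(n_L(y))dy\ge d\,\vol_d(L)^{\frac{d-1}d}\vol_d(L')^{\frac1d},
\end{equation}
with equality if $L'$ is homothetic to $L$.

We also record an elementary estimate. If $p\in K$, $k\in K$ and $y\in\partial K$, then
\begin{equation}\label{e:pk}
\langle p-k,n_K(y)\rangle_-\le\langle y-p,n_K(y)\rangle,
\end{equation}
because both $\langle k,n_K(y)\rangle$ and $\langle p,n_K(y)\rangle$ are at most $\langle y,n_K(y)\rangle$.

\begin{lemma}\label{l:quasi}
Let $\mu\in\C_0(K)$, and let $p$ be a maximum point of $\phi$ on $K$. Then
\[
\int_{\partial K}\langle y-p,n_K(y)\rangle\phi(y)dy\le n\mu(K)\qquad\text{and}\qquad Z(\mu,K)\ge n^{-n}.
\]
\end{lemma}
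\begin{proof}
The density is non-increasing along segments issuing from $p$. So the first claim follows from
\[
\mu(K)=\int_{\partial K}\langle y-p,n_K(y)\rangle\int_0^1\phi(p+t(y-p))t^{n-1}dt\,dy.
\]
Together with \eqref{e:pk}, it gives $p-K\subset n\mu(K)P$, and hence the second claim.
\end{proof}

\section{Lemmas Concerning the Translates of a Cone}\label{s:cone}

\begin{lemma}\label{l:mink}
Let $L\subset\R^d$ be a convex body contained in a closed convex set $M$. Suppose that $L_\xi=L\cap(M+\xi)$ is non-empty. Then
\[
\int_{\partial L\cap\partial M}\langle\xi,n_M(y)\rangle_-dy\le d\,\vol_d(L)^{\frac{d-1}d}\left(\vol_d(L)^{\frac1d}-\vol_d(L_\xi)^{\frac1d}\right).
\]
\end{lemma}
\begin{proof}
At almost every point of $\partial L\cap\partial M$, the two sets have the same unique normal $u$, and $h_L(u)=h_M(u)$. Hence $h_{L_\xi}(u)\le h_L(u)-\langle\xi,u\rangle_-$. On the rest of $\partial L$ we use $h_{L_\xi}\le h_L$. Integrate over $\partial L$ and apply \eqref{e:mink}.
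\end{proof}

In the rest of this section, $\mu\in\C_n(K)$, so that $\phi=\psi^{-n}$ and $A=\int_K\phi^{1+1/n}$. Define
\[
C=\{(ty,t):y\in K,\ t\ge0\},\qquad \Omega=\{(ty,t):y\in K,\ t>0,\ t\psi(y)\le1\}\cup\{0\}.
\]
The function $(ty,t)\mapsto t\psi(y)$ is convex, and $\psi$ is lower semicontinuous and bounded away from zero. Thus $\Omega$ is a convex body in $\R^{n+1}$, and $\vol_{n+1}(\Omega)=A/(n+1)$. Our substitute for the covariogram is
\begin{equation}\label{e:G}
G(x)=\vol_{n+1}\big(\Omega\cap(C+(x,0))\big)=\int_0^\infty t^n\,\vol_n\big(\{y\in K\cap(K+x/t):t\psi(y)\le1\}\big)dt.
\end{equation}

\begin{lemma}\label{l:cone}
For every $x\in\R^n$,
\begin{equation}\label{e:cone}
G(x)\le\frac A{n+1}\left(1-\frac{N(x)}{nA}\right)_+^{n+1}.
\end{equation}
Equality holds for all $x$ if $K$ is a simplex and $\psi$ is affine.
\end{lemma}
\begin{proof}
Parametrize $\partial C$ by $(ty,t)$, with $y\in\partial K$, and put $h=\langle y,n_K(y)\rangle$. The outer unit normal is $(n_K(y),-h)/\sqrt{1+h^2}$, and the area element is $t^{n-1}\sqrt{1+h^2}\,dy\,dt$. Therefore,
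\[
\int_{\partial\Omega\cap\partial C}\langle(x,0),n_C\rangle_-=\int_{\partial K}\langle x,n_K(y)\rangle_-\int_0^{1/\psi(y)}t^{n-1}dt\,dy=\frac{N(x)}n.
\]
If $G(x)>0$, Lemma~\ref{l:mink} with $d=n+1$ gives $N(x)/n\le A\big(1-(G(x)/G(0))^{1/(n+1)}\big)$. This is \eqref{e:cone}.

If $K$ is a simplex and $\psi$ is affine, there are linear coordinates in which $C$ is the positive orthant and $\Omega=\{\xi\in C:\sum\xi_i\le1\}$. Then $\Omega\cap(C+\xi)$ is homothetic to $\Omega$ with ratio $1-\sum(\xi_i)_+$, or is empty if this number is negative. For small $\xi=(x,0)$, every step of Lemma~\ref{l:mink} is an equality. Hence $\sum(\xi_i)_+=N(x)/(nA)$ for small $x$, and by homogeneity for all $x$.
\end{proof}

We need two reformulations of Lemma~\ref{l:cone}. For $\theta\in\s^{n-1}$ and $y\in K$, let
\[
R_\theta(y)=\frac{\max\{r:y-r\theta\in K\}}{\psi(y)},\qquad z(\theta)=\frac{nA}{N(\theta)}\in(0,\infty].
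\]
These are the radial functions of $\phi(y)^{1/n}(y-K)$ and of $nAP$, respectively. Let $\omega$ be the probability measure on $K$ with density $\psi^{-n-1}/A$.

\begin{lemma}\label{l:radial}
For every $\theta\in\s^{n-1}$, one has $R_\theta\le z(\theta)$ $\omega$-almost everywhere, and
\begin{equation}\label{e:moment}
\binom{n+p}{n}\int_KR_\theta^p\,d\omega\le z(\theta)^p,\qquad p>0.
\end{equation}
\end{lemma}
\begin{proof}
Integrating first in $t$ in \eqref{e:G}, we can write \eqref{e:cone} at $x=r\theta$ as
\begin{equation}\label{e:radial}
\int_K\left(1-\left(r/R_\theta\right)^{n+1}\right)_+d\omega\le\left(1-r/z(\theta)\right)_+^{n+1},\qquad r>0.
\end{equation}
We may assume $z(\theta)<\infty$. The choice $r=z(\theta)$ gives the first claim. Integration against $pr^{p-1}dr$ gives
\[
\frac{n+1}{n+1+p}\int_KR_\theta^p\,d\omega\le\binom{n+1+p}{n+1}^{-1}z(\theta)^p,
\]
which is \eqref{e:moment}.
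\end{proof}

\begin{lemma}\label{l:exp}
Set $H_\psi(x)=\int_0^\infty t^n\int_{K\cap(K+x/t)}e^{-t\psi(y)}dy\,dt$. Then
\[
H_\psi(x)\le n!\,A\,e^{-N(x)/(nA)}\qquad\text{and}\qquad\int_{\R^n}H_\psi(x)dx=(2n)!\,\vol_n(K)\int_K\psi^{-2n-1}dy.
\]
\end{lemma}
\begin{proof}
Writing $e^{-t\psi}=\int_{t\psi}^\infty e^{-r}dr$ shows that $H_\psi(x)=\int_0^\infty e^{-r}r^{n+1}G(x/r)dr$. Inserting \eqref{e:cone} gives the inequality. The identity follows from Fubini's theorem, since $\{x:y\in K+x/t\}$ has volume $t^n\vol_n(K)$.
\end{proof}

\section{Zhang's Inequality for Convex Measures}\label{s:main}

\begin{theorem}[Zhang's Inequality for Two Measures]\label{t:two}
Let $K\in\conbod$, let $\mu\in\C_n(K)$ have density $\phi$, and set $A=\int_K\phi^{1+1/n}$. Let $\nu$ have a density $\varphi$ which is non-decreasing along rays from the origin. Then
\begin{equation}\label{e:two}
\binom{2n}{n}\frac1A\int_K\nu\left(\phi(y)^{1/n}(y-K)\right)\phi(y)^{1+1/n}dy\le\nu\left(nA\,(\Pi_\mu K-\eta_{\mu,K})^\circ\right).
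\end{equation}
Equality holds if $K$ is a simplex, $\phi^{-1/n}$ is affine on $K$, and $\varphi$ is constant on each open ray.
\end{theorem}
\begin{proof}
Fix $\theta\in\s^{n-1}$ and put $f_\theta(R)=\int_0^R\varphi(r\theta)r^{n-1}dr$. The ratio $f_\theta(R)/R^n$ is non-decreasing. If $z(\theta)<\infty$, then Lemma~\ref{l:radial} with $p=n$ yields
\[
\int_Kf_\theta(R_\theta)d\omega\le\frac{f_\theta(z(\theta))}{z(\theta)^n}\int_KR_\theta^n\,d\omega\le\binom{2n}{n}^{-1}f_\theta(z(\theta)).
\]
If $z(\theta)=\infty$, then either $f_\theta(\infty)=\infty$ or $f_\theta\equiv0$, and the outer inequality is trivial. Integrating over $\s^{n-1}$ gives \eqref{e:two}. In the stated equality case, all steps are equalities by Lemma~\ref{l:cone}.
\end{proof}

For $\phi\equiv1$ we have $A=\vol_n(K)$, and \eqref{e:two} becomes \eqref{e:oldnu}. Taking instead $\nu=\lambda$ gives the following.

\begin{theorem}[Sharp Zhang Inequality for Convex Measures]\label{t:main}
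Let $K\in\conbod$ and $\mu\in\C_n(K)$. For example, $\mu$ may be any log-concave measure with a density and with $\mu(K)>0$. Then
\begin{equation}\label{e:refined}
Z(\mu,K)\ge\zeta_n\,\frac{\left(\int_K\phi\right)^n\int_K\phi^{2+1/n}}{\left(\int_K\phi^{1+1/n}\right)^{n+1}}\ge\zeta_n.
\end{equation}
One has $Z(\mu,K)=\zeta_n$ if, and only if, $K$ is a simplex and $\phi$ is constant on $K$.
\end{theorem}
\begin{proof}
For $\nu=\lambda$, inequality \eqref{e:two} reads
\[
\binom{2n}{n}\vol_n(K)\int_K\phi^{2+1/n}\le n^nA^{n+1}\vol_n(P),
\]
which is the first inequality. The second is H\"older's inequality, because
\[
1+\frac1n=\frac n{n+1}\cdot1+\frac1{n+1}\left(2+\frac1n\right).
\]

Suppose that $Z(\mu,K)=\zeta_n$. Equality in H\"older's inequality forces $\phi$ to be constant almost everywhere on $\{\phi>0\}$. As $\psi$ is convex and lower semicontinuous, we may assume that $\phi=\chi_L$ on $K$ for a convex body $L\subset K$. Then $A=\vol_n(L)$. We claim that $L=K$.

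For almost every $\theta$, we have $z(\theta)<\infty$ and equality in \eqref{e:moment} with $p=n$. For such $\theta$, equality holds in \eqref{e:radial} for all $r$. So for each $r<z(\theta)$ some $y\in L$ has $R_\theta(y)>r$, that is, $r\theta\in L-K$. The origin is interior to $L-K$, and by continuity we obtain
\begin{equation}\label{e:eq}
N(x)\ge n\vol_n(L)\qquad\text{for all }x\in\partial(L-K).
\end{equation}
If $L\ne K$, there is a point $y_0\in\partial L\cap\operatorname{int}K$ at which $L$ has a unique normal $u$. Let $p$ minimize $\langle\cdot,u\rangle$ on $L$, and let $k$ maximize it on $K$. Then $p-k\in\partial(L-K)$. The function $\langle y-p,n_L(y)\rangle$ is non-negative on $\partial L$ and positive near $y_0$. Hence \eqref{e:pk} gives
\[
N(p-k)\le\int_{\partial L\cap\partial K}\langle y-p,n_L(y)\rangle dy<\int_{\partial L}\langle y-p,n_L(y)\rangle dy=n\vol_n(L),
\]
contradicting \eqref{e:eq}. Thus $L=K$, and the equality case of \eqref{e:zhang} shows that $K$ is a simplex. The converse also follows from \eqref{e:zhang}.
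\end{proof}

\begin{remark}
If a simplex $K$ shrinks homothetically to a point near which $\phi$ is continuous and positive, then $Z(\mu,K)\to\zeta_n$. Hence $\inf_KZ(\mu,K)=\zeta_n$ for \emph{every} convex measure, and in particular for the Gaussian measure. The Gaussian bound derived in \cite{LRZ} from Ehrhard's inequality depends on the measure of $K$. It remains the better one when that measure is close to $1$.
\end{remark}

\begin{remark}
The same proof gives the sharp form of the higher-order inequality studied in \cite{LPRY}. For $\bar x=(x_1,\dots,x_m)\in\R^{nm}$, let $N(\bar x)=\int_{\partial K}\max_i\langle x_i,n_K\rangle_-\phi$, and use $\bigcap_i(C+(x_i,0))$ in \eqref{e:G}. Lemma~\ref{l:mink} and \eqref{e:cone} carry over verbatim. Integrate \eqref{e:cone} over $\R^{nm}$ and apply H\"older's inequality $A^{nm+1}\le\mu(K)^{nm}\int_K\psi^{-n-1-nm}$. For $\mu\in\C_n(K)$, the result is
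\[
\mu(K)^{nm}\,\vol_{nm}(\{N\le1\})\ge\frac1{n^{nm}}\binom{nm+n}{n}\vol_n(K)^m.
\]
\end{remark}

\section{The Case of Non-Convex Measures}\label{s:beyond}

For $a\ge0$, let $c_n(a)=\inf\{Z(\mu,K):K\in\conbod,\ \mu\in\C_a(K)\}$. This is a non-decreasing function of $a$. Put
\[
\beta_n=\binom{2n}{n}^{-1/n}\in\left[\tfrac14,\tfrac12\right],\qquad a_n=n(1-\beta_n),\qquad c_n^*(a)=\big(n-\min\{a,a_n\}\big)^{-n}.
\]
Note that $c_n^*(a)=(n\beta_n)^{-n}=\zeta_n$ for $a\ge a_n$.

\begin{theorem}[Zhang's Inequality for All Exponents]\label{t:range}
For all $n\ge1$ and $a\ge0$,
\[
e^{-3}c_n^*(a)\le c_n(a)\le c_n^*(a).
\]
Moreover, $c_n(a)=c_n^*(a)$ in each of the following cases:
\begin{enumerate}
\item $n$ is arbitrary, and $a\le(1-\frac1n)a_n$ or $a\ge n$;
\item $a$ is arbitrary, and $n=1$ or $n\ge100$.
\end{enumerate}
\end{theorem}

The extremal behaviour below $a_n$ comes from a density with a spike at a vertex.

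\begin{example}\label{ex:spike}
Let $0<a<n$, $r=y_1+\dots+y_n$, and $K=\{y\in[0,\infty)^n:r\le1\}$. For small $\delta>0$, take $\psi=\max\{\varepsilon,r-\delta\}$, where $\varepsilon^a=\delta^{n-1/2}$. The part of $K$ where $r\le2\delta$ has measure $O(\delta^{1/2})$, and $\psi\ge r/2$ elsewhere. By dominated convergence, as $\delta\to0$,
\[
\mu(K)\to\frac1{(n-1)!}\int_0^1r^{n-1-a}dr=\frac1{(n-1)!\,(n-a)}.
\]
Each coordinate facet has weighted area $\Lambda\ge\delta^{-1/2}/(n-1)!$, which tends to infinity. Also,
\[
N(x)=\Lambda\sum_i(x_i)_++\frac{(1-\delta)^{-a}}{(n-1)!}\Big(\sum_ix_i\Big)_-.
\]
Thus $P\subset\{x:x_i\le1/\Lambda,\ \sum x_i\ge-(n-1)!\}$, and this simplex converges to $-(n-1)!\,K$. Hence $c_n(a)\le(n-a)^{-n}$.
\end{example}

We now prove two lower bounds. The first is exact for the spike, and the second is exact for a constant density. Let $\mu\in\C_a(K)$ with $a>0$, and set
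\[
s_0=\min_K\psi,\qquad T_s=\{y\in K:\psi(y)\le s\},\qquad v(s)=\vol_n(T_s)^{1/n}.
\]
By the Brunn--Minkowski inequality, $v$ is concave on $[s_0,\infty)$. It is also continuous, bounded and non-decreasing there, and positive for $s>s_0$. Let $s_*$ be a maximum point of $v(s)/s$, and put $w=s_*A/\mu(K)$. By concavity, $v(s)/s$ is non-decreasing on $(0,s_*]$.

\begin{lemma}\label{l:level}
Let $n\ge2$ and $0<a<n-1$. Then $w\le w_1:=\frac{n-a}{n-1-a}$ and $Z(\mu,K)\ge J(w)^{-n}$, where $J$ is the convex function
\[
J(w)=\left(\int_0^1\big|n-a+w\big(a-(n-1)t\big)\big|^n\,nt^{n-1}dt\right)^{1/n}.
\]
\end{lemma}
\begin{proof}
Let $K_x=T_{s_*}\cap(K+x)$ and $\tau(x)=\vol_n(K_x)^{1/n}/v(s_*)\in[0,1]$. Fix $x$ with $\tau(x)>0$, and put $N_s=\int_{\partial K\cap T_s}\langle x,n_K\rangle_-$. Then $N(x)=\int_{s_0}^\infty as^{-a-1}N_s\,ds$.

For $s>s_0$ and $0<\varepsilon<1$, let $s'=(1-\varepsilon)s+\varepsilon s_*$. Convexity gives
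\[
(1-\varepsilon)T_s+\varepsilon K_x\subset T_{s'}\cap(K+\varepsilon x).
\]
By Lemma~\ref{l:mink} and the Brunn--Minkowski inequality,
\[
\varepsilon N_{s'}\le nv(s')^{n-1}\big(v(s')-(1-\varepsilon)v(s)-\varepsilon v(s_*)\tau(x)\big).
\]
At almost every $s$, the function $v$ is differentiable and the monotone function $N_s$ is continuous. Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we get
\begin{equation}\label{e:levels}
N_s\le nv(s)^n+(s_*-s)(v^n)'(s)-nv(s)^{n-1}v(s_*)\tau(x).
\end{equation}

We integrate \eqref{e:levels} against $as^{-a-1}ds$ over $(s_0,\infty)$. The first term gives $n\mu(K)$. The second gives at most $a\int_K(s_*-\psi)\psi^{-a-1}=as_*A-a\mu(K)$, because the omitted contribution of $\{\psi=s_0\}$ is non-negative. For the third, we use $v(s)/s\le v(s_*)/s_*$ and integrate by parts:
\begin{align*}
A&=s_0^{-a-1}v(s_0)^n+n\int_{s_0}^\infty s^{-a-1}v^{n-1}v'\,ds\\
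&\le\frac n{n-1}\frac{v(s_*)}{s_*}\left(s_0^{-a}v(s_0)^{n-1}+\int_{s_0}^\infty s^{-a}(v^{n-1})'ds\right)=\frac n{n-1}\frac{v(s_*)}{s_*}\int_{s_0}^\infty as^{-a-1}v^{n-1}ds.
\end{align*}
Altogether,
\[
N(x)\le\mu(K)\big(n-a+w(a-(n-1)\tau(x))\big).
\]
The case $x=0$ gives $w\le w_1$. For $0<t<1$, the set $\{\tau>t\}$ lies in $\mu(K)\big(n-a+w(a-(n-1)t)\big)P$. Hence, by Fubini's theorem,
\[
\vol_n(K)=\int_{\R^n}\tau^ndx=\int_0^1\vol_n(\{\tau>t\})\,nt^{n-1}dt\le\mu(K)^n\vol_n(P)J(w)^n.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:mix}
Let $0<a<n$, $\alpha=a/n$ and $Q=\frac{2n+1}{n+1}$. If $\mu(K)=A=1$, then
\[
Z(\mu,K)\ge\zeta_n\left(\int_K\psi^{-a}(1-\alpha+\alpha\psi)^{-Q}dy\right)^{n+1}.
\]
\end{lemma}
\begin{proof}
We write $\mu$ as a mixture of convex measures. Let $\sigma\in(0,1)$ be a random variable with density proportional to $\sigma^{a-1}(1-\sigma)^{n-a-1}$, and put $\psi_\sigma=1-\sigma+\sigma\psi$. Euler's Beta integral gives
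\[
\E\,\psi_\sigma^{-n}=\psi^{-a},\qquad\E\,\sigma\psi_\sigma^{-n-1}=\alpha\psi^{-a-1},\qquad\E\,(1-\sigma)\psi_\sigma^{-n-1}=(1-\alpha)\psi^{-a}.
\]
Let $F_\sigma=\int_K\psi_\sigma^{-n-1}$, which is bounded between two positive constants. Let $N^\sigma$ be the function $N$ of the density $\psi_\sigma^{-n}$. By the identities above and the normalization,
\[
\E\,N^\sigma=N,\qquad\E\,F_\sigma\psi_\sigma=1-\alpha+\alpha\psi=\psi_\alpha.
\]

Set $B=\E\,F_\sigma^{n/(n+1)}$ and $c_\sigma=BF_\sigma^{1/(n+1)}$. Let $\pi$ be the probability measure with density $F_\sigma/c_\sigma$ with respect to the law of $\sigma$. Then
\[
\int c_\sigma\psi_\sigma\,d\pi=\psi_\alpha,\qquad\int\frac{c_\sigma N^\sigma}{F_\sigma}\,d\pi=N.
\]
Lemma~\ref{l:exp}, applied to the convex function $c_\sigma\psi_\sigma$, gives
\[
H_{c_\sigma\psi_\sigma}(x)\le n!\,B^{-n-1}\exp\left(-\frac{c_\sigma N^\sigma(x)}{nF_\sigma}\right).
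\]
By H\"older's inequality, $\log H_\psi(x)$ is convex in $\psi$. Averaging with respect to $\pi$, we obtain $H_{\psi_\alpha}(x)\le n!\,B^{-n-1}e^{-N(x)/n}$. Integration in $x$ gives
\[
Z(\mu,K)\ge\zeta_nB^{n+1}\int_K\psi_\alpha^{-2n-1}=\zeta_n\left(B\,\|\psi_\alpha^{-Q}\|_{L^{n+1}(K)}\right)^{n+1}.
\]
Finally, the triangle inequality yields $B=\E\|\psi_\sigma^{-n}\|_{L^{(n+1)/n}(K)}\ge\|\psi^{-a}\|_{L^{(n+1)/n}(K)}$. H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}]
The upper bound follows from \eqref{e:zhang} and Example~\ref{ex:spike}, letting $a\to0$ to cover $a=0$. Lemma~\ref{l:quasi} gives the matching lower bound for $a=0$, and Theorem~\ref{t:main} gives it for $a\ge n$.

\smallskip\noindent\emph{Small exponents.} Put $a_n'=(1-\frac1n)a_n=(n-1)(1-\beta_n)$, and let $0<a\le a_n'$. Since $\int_0^1(1-t)^nnt^{n-1}dt=\beta_n^n$, we have
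\[
J(0)=n-a,\qquad J(w_1)=w_1(n-1)\beta_n\le n-a.
\]
By convexity, $J\le n-a$ on $[0,w_1]$, and Lemma~\ref{l:level} proves the first case of the theorem. For $a\ge a_n'$, monotonicity gives
\[
c_n(a)\ge(n-a_n')^{-n}=\zeta_n\left(1+\frac{1-\beta_n}{n\beta_n}\right)^{-n}\ge e^{-3}\zeta_n\ge e^{-3}c_n^*(a).
\]
By monotonicity again, it remains to prove $Z(\mu,K)\ge(n-a)^{-n}$ for $a_n'<a\le a_n$, when $n=1$ or $n\ge100$.

\smallskip\noindent\emph{Dimension one.} Here $a\le a_1=1/2$. We may take $K=[0,1]$, so that $Z(\mu,K)=\mu(K)(\psi(0)^a+\psi(1)^a)$. We may also assume $\psi(0)=\varepsilon\le1=\psi(1)$. Bounding $\psi$ by its chord gives
\[
Z(\mu,K)\ge\frac{(1+\varepsilon^a)(1-\varepsilon^{1-a})}{(1-a)(1-\varepsilon)}\ge\frac1{1-a},
\]
where the case $\varepsilon=1$ is understood as a limit.

\smallskip\noindent\emph{Dimension $n\ge100$.} From $\binom{2n}{n}\ge4^n/(2\sqrt n)$, we get $\beta_n\le\frac14\,20^{1/100}<0.258$. Therefore
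\[
0.734\le\alpha\le0.75,\qquad1.99\le Q\le2,\qquad n-a-1\ge n/4-1\ge24.
\]
We distinguish two cases according to the size of $w$.

Suppose first that $w\le4/5$. Put $c=n-a/5$ and $b=4(n-1)/5$. Then $0.792\,n\le b<c\le0.854\,n$, and
\[
J(4/5)^n\le\int_0^{c/b}(c-bt)^n\,nt^{n-1}dt=\left(\frac{c^2\beta_n}b\right)^n\le(n\beta_n)^n\le(n-a)^n.
\]
By convexity, $J(w)\le n-a$, and Lemma~\ref{l:level} applies.

Now suppose that $w\ge4/5$. Multiplying $\psi$ by a constant and dilating $K$ do not change $w$ or $Z$. So we may assume $\mu(K)=A=1$, and then $s_*\ge4/5$. Let $\Delta$ be the difference between $s(1-\alpha+\alpha s)^{-Q}$ and its tangent line at $s=1$. With $u=\alpha(1-s)$, this is
\[
\Delta(s)=s(1-u)^{-Q}-s-Qu.
\]
The normalization gives
\[
\int_K\psi^{-a}(1-\alpha+\alpha\psi)^{-Q}dy=1+\int_K\psi^{-a-1}\Delta(\psi)dy.
\]
Since $\zeta_n\ge(n-a)^{-n}$, Lemma~\ref{l:mix} reduces the problem to showing that the last integral is non-negative.

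The sign of $\Delta''(s)$ is that of $(Q-1)\alpha s-2(1-\alpha)$. Hence $\Delta$ is concave to the left of some $s_1\in(\frac12,\frac45)$ and convex to the right of it. As $\Delta(1)=\Delta'(1)=0$, it is non-negative on $[s_1,\infty)$ and decreasing on $[s_1,1]$. For $0<s<1$, we have
\[
\Delta(s)=Qu\,(s\Sigma-1),\qquad\Sigma=\frac{(1-u)^{-Q}-1}{Qu}=1+\frac{Q+1}2u+\frac{(Q+1)(Q+2)}6u^2+\cdots,
\]
and $\Sigma$ increases with $Q$ and $u$. Take $Q=1.99$. The value $u=0.367$ shows that $\Sigma>2.03$ at $s=\frac12$, and the value $u=0.1468$ shows that $\Sigma>1.27$ at $s=\frac45$. Thus $\Delta(\frac12)$ and $\Delta(\frac45)$ both exceed $0.004$. We conclude that
\[
\Delta\ge-\tfrac32\ \text{ on }(0,\tfrac12],\qquad\Delta\ge0.004\ \text{ on }[\tfrac12,\tfrac45],\qquad\Delta\ge0\ \text{ on }[\tfrac45,\infty).
\]

Let $V=v^n$ and $M=2^{a+1}V(\frac12)$. Since $s_*\ge\frac45$, the ratio $V(s)/s^n$ is non-decreasing on $(0,\frac45]$. Consequently,
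\[
\int_{\{\psi\le1/2\}}\psi^{-a-1}=M+(a+1)\int_0^{1/2}s^{-a-2}V(s)ds\le\frac{n}{n-a-1}M\le5M,
\]
whereas
\[
\int_{\{1/2<\psi\le4/5\}}\psi^{-a-1}\ge\left(\tfrac54\right)^{a+1}\left(\left(\tfrac85\right)^n-1\right)V(\tfrac12)\ge\tfrac12\left(\tfrac85\right)^{n-a-1}M\ge10^4M.
\]
Hence $\int_K\psi^{-a-1}\Delta(\psi)\ge(40-7.5)M\ge0$, as required.
\end{proof}

\section{Projective Bodies and a Reverse Isoperimetric Inequality}\label{s:iso}

Following \cite{LRZ}, we call $K$ \textbf{$\mu$-projective} if $\eta_{\mu,K}=0$. We let $S_{\mu,K}$ be the image of $\phi\,\mathcal H^{n-1}|_{\partial K}$ under the Gauss map, and write $\mu(\partial K)$ for its total mass. A measure $S$ on $\s^{n-1}$ is \emph{isotropic} if $\int\langle\theta,u\rangle^2dS(u)$ is the same for all $\theta\in\s^{n-1}$. It was shown in \cite[Theorem 10.5]{LRZ} that
\[
\mu(\partial K)\le4n\,\mu(K)\vol_n(K)^{-1/n}
\]
when $\mu$ is log-concave, $K$ is $\mu$-projective and $S_{\mu,K}$ is isotropic. We will use three known results about a body $L\in\conbod$.
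\begin{itemize}
\item If the surface area measure $S_L$ is isotropic, then $L$ has the least surface area among its volume-preserving affine images (Petty \cite{Petty}; see also \cite{GP}).
\item This least surface area is at most $C_n\vol_n(L)^{(n-1)/n}$, where
\[
C_n=n^{3/2}(n+1)^{\frac{n+1}{2n}}(n!)^{-1/n}<en
\]
is the value for the regular simplex. If $L$ is symmetric, $C_n$ may be replaced by $2n$ (Ball \cite{Ball}).
\item If $L$ is symmetric, then $\vol_n(L)^{n-1}\vol_n(\Pi^\circ L)\ge2^n/n!$ (Li and Huang \cite[Theorem 1.1]{LH}). This preprint is used only for the constant $2^n/n!$ below.
\end{itemize}

\begin{theorem}\label{t:proj}
Let $n\ge2$, $K\in\conbod$ and $\mu\in\C_0(K)$, and suppose that $K$ is $\mu$-projective. Then
\[
\mu(K)^n\vol_n(\Pi_\mu^\circ K)\ge\zeta_n\vol_n(K).
\]
If, in addition, $S_{\mu,K}$ is isotropic, then
\[
\mu(\partial K)\le C_n\,\mu(K)\vol_n(K)^{-1/n}.
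\]
If $K=-K$ and $\phi$ is even, then $\zeta_n$ and $C_n$ may be replaced by $2^n/n!$ and $2n$. All four constants are optimal.
\end{theorem}
\begin{proof}
If $S_{\mu,K}$ is concentrated on a great subsphere, then $\Pi_\mu^\circ K$ has infinite volume, and isotropy forces $S_{\mu,K}=0$. So both claims are trivial in that case. Otherwise, since $S_{\mu,K}$ has barycenter at the origin, Minkowski's existence theorem \cite[Theorem 8.2.2]{Sch} provides $L\in\conbod$ with $S_L=S_{\mu,K}$. A reduction of this kind also appears in \cite[Section 10]{LRZ}. We have $\Pi L=\Pi_\mu K$, the surface area of $L$ is $\mu(\partial K)$, and $L$ may be taken symmetric if $S_{\mu,K}$ is even. With $p$ as in Lemma~\ref{l:quasi}, inequality \eqref{e:mink} gives
\[
\vol_n(L)^{\frac{n-1}n}\vol_n(K)^{\frac1n}\le\frac1n\int_{\s^{n-1}}h_{K-p}\,dS_{\mu,K}\le\mu(K).
\]
The claims follow by applying \eqref{e:zhang} and the three results above to $L$. Equality holds for the Lebesgue measure on the regular simplex and on the cube, respectively.
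\end{proof}

\end{document}
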